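# A short construction of the equivariant operadic model structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pereira constructed model structures on equivariant dendroidal sets whose fibrant objects are the $G$-$\infty$-operads or, more generally, the $\mathcal F$-$\infty$-operads for a weak indexing system $\mathcal F$. We give a short new proof. We replace the Boardman–Vogt cylinder by the cartesian product with the codiscrete dendroidal set on two colours. The combinatorics then reduces to one argument about words in two letters, and only inner horns are filled. The proof works for every discrete group and every sieve of $G$-trees.

## 1. The theorem

Let $\Omega$ be the Moerdijk–Weiss category of trees [MW1], and let $\eta$ be the tree with no vertices. We identify a tree $T$ with the dendroidal set it represents. For a set $C$ of inner edges, $T-C$ is the face obtained by contracting $C$. For a set $D$ of inner edges, $\Lambda^D T$ is the union of all faces other than the $T-C$ with $C\subseteq D$. In particular $\Lambda^\emptyset T=\partial T$.

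Let $G$ be a discrete group, and let $\mathsf{dSet}^G$ be the category of dendroidal sets with a $G$-action. A *pair* $(H,T)$ consists of a subgroup $H\le G$ and a tree $T$ with an $H$-action. The induced objects $G\cdot_H T$ are the $G$-trees of [P].

Fix a class $\mathcal F$ of pairs, called *admissible*, which is a **sieve**: if $(H,T)$ is admissible and there is a map $G\cdot_K S\to G\cdot_H T$, then $(K,S)$ is admissible. The *boundary inclusions* and *inner horn inclusions* are the maps
$$G\cdot_H(\partial T\to T)\qquad\text{and}\qquad G\cdot_H(\Lambda^D T\to T),$$
where $(H,T)$ is admissible and $D$ is a single $H$-orbit of inner edges.

The *saturation* of a class of maps is its closure under pushouts, transfinite compositions and retracts. We use the terminology of [P], omitting the prefix $\mathcal F$.

- The *normal monomorphisms*, or *cofibrations*, are the saturation of the boundary inclusions. An object $A$ is *normal* if $\emptyset\to A$ is a cofibration.
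- A *trivial fibration* is a map with the right lifting property against cofibrations.
- The *inner anodyne* maps are the saturation of the inner horn inclusions.
- An *$\infty$-operad* is an object with the extension property for inner horn inclusions.

**Theorem.** *There is a left proper, cofibrantly generated model structure on $\mathsf{dSet}^G$ in which:*

1. *the cofibrations are the normal monomorphisms;*
2. *the fibrant objects are the $\infty$-operads;*
3. *the weak equivalences form the smallest class that contains the inner anodyne maps and the trivial fibrations and satisfies 2-out-of-3.*

For finite $G$, taking all pairs to be admissible gives [P, Theorem 2.1]. The trees of a weak indexing system form a sieve by definition [P, §9], so we also obtain [P, Theorem 2.2].

### Previous proofs

For the trivial group and all trees, the theorem is due to Cisinski and Moerdijk [CM], building on [MW2]. See [HM] for a textbook treatment. Pereira's proof follows their strategy. It uses the cylinder $J\otimes X$, where $J$ is the nerve of the free isomorphism, and has four main parts:

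- a pushout-product theorem for tensor products of $G$-trees, proved by analysing shuffles (percolation schemes);
- a filtration of $T\otimes[1]$ whose last step is an outer horn;
- a lifting theorem for these outer horns, proved using joins, presheaves on forests and Joyal's results on quasi-categories;
- the construction of an abstract model structure, followed by an identification of its fibrant objects using mapping spaces and presheaves on $G$-trees.

The simplest route I know in the literature is this one, with the first part streamlined by the characteristic edge lemma of Bonventre and Pereira [BP, Lemma 3.4]. That argument still uses shuffles, and the other parts remain.

### What is new

Let $E$ be the dendroidal set
$$E(S)=\{\text{functions from the edges of }S\text{ to }\{0,1\}\},$$
with trivial $G$-action. The constant functions give two copies $\{0\},\{1\}\subset E$ of the terminal object. Write $\partial E$ for their disjoint union.

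We use the **cartesian** cylinder $X\times E$. The relevant dendrices of $T\times E$ are simply families of binary words indexed by the edges of $T$. By adding or removing first letters, we show that both pushout-products needed for the theorem are *inner* anodyne (Proposition 4). This one proposition replaces the first three parts above and makes a separate identification of the fibrant objects unnecessary. The rest is formal.

We use no tensor products, shuffles, joins, outer horns or results on quasi-categories, and we assume no existing model structure. Our inputs are the elementary non-equivariant facts (T1)–(T3) below and general category theory, chiefly Smith's recognition theorem. We do not reprove Pereira's results on tensor products, which have other uses.

Several supporting ideas are known. Lemma 2 is a bookkeeping device of the same kind as the characteristic edge lemma and the pairings of Moss [Mo]. Lemmas 1 and 3 are versions of results in [P], reproved here. Section 5 adapts standard arguments from [C], [CM] and [DS, Appendix C]. For linear trees, $T\times E$ is the familiar simplicial cylinder $\Delta^n\times J$, studied for example in [DS] and [F], and I claim no novelty for that case.

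## 2. Preliminaries

A *dendrex* of $X$ of shape $S$ is a map $S\to X$ of underlying dendroidal sets. We count isomorphisms as degeneracies, and a tree as a face of itself. The following facts are standard. See [MW1], [HM, Chapter 3], [BP, §2.1] and, for (T3), [BM, §6].

**(T1)** A map of trees is determined by its effect on edges and preserves their partial order. It factors, uniquely up to unique isomorphism, as a degeneracy followed by a face map. Face maps are injective on edges. A degeneracy $S\to U$ has a section, and exhibits $S$ as obtained from $U$ by subdividing edges into chains by unary vertices.

**(T2)** Call a map *tall* if it sends the root to the root and the leaves bijectively to the leaves. Degeneracies are tall. The tall faces of $T$ are exactly the $T-C$, and a face containing a tall face is tall. Thus $S\to T$ lies outside $\Lambda^D T$ exactly when it is tall and hits every edge not in $D$.

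**(T3)** Every dendrex factors, uniquely up to unique isomorphism, as a degeneracy followed by a nondegenerate dendrex, its *nondegenerate part*.

We record two consequences.

**Rigidity.** An automorphism of $S$ commuting with a map $S\to T$ is the identity. Indeed, it preserves the fibres of the map on edges, and these are finite chains.

**Pushout criterion.** Let $A\subseteq B$ and $A'\subseteq B'$, and let $f\colon B\to B'$ carry $A$ into $A'$. Suppose that $f$ takes the nondegenerate dendrices outside $A$ bijectively to those outside $A'$. Then $B'=A'\amalg_A B$. Indeed, a dendrex lies in a subobject exactly when its nondegenerate part does. So by (T3), $f$ is a bijection between the complements in each shape.

**Lemma 1.** *If $(H,T)$ is admissible, then $G\cdot_H T$ is normal. If $Y$ maps to a normal object, then every monomorphism $X\to Y$ is a cofibration; in particular, $Y$ is normal.*

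*Proof.* For a dendrex $y$ of shape $S$, put
$$\Gamma_y=\{(g,\alpha)\in G\times\operatorname{Aut}(S): gy=y\alpha\}.$$
Call $y$ *good* if $\Gamma_y$ is the graph of a homomorphism $K\to\operatorname{Aut}(S)$ for which $(K,S)$ is admissible. A subgroup of such a graph is again such a graph, by the sieve condition. Hence a dendrex is good whenever its image under some map is good.

Every dendrex $y$ of an admissible $G\cdot_H T$ is good: $\Gamma_y$ is a graph by rigidity, and $y$ induces a map $G\cdot_K S\to G\cdot_H T$. The monomorphisms whose complement consists of good dendrices form a saturated class, so all dendrices of a normal object are good.

It therefore suffices to show that $X\subseteq Y$ is a cofibration whenever all dendrices of $Y$ are good. Let $X_n$ be the union of $X$ and the images of all dendrices with fewer than $n$ vertices. Choose one representative $y\colon S\to Y$ for each $G$-orbit of isomorphism classes of nondegenerate dendrices outside $X$ with $n$ vertices. By the pushout criterion, $X_{n+1}$ is obtained from $X_n$ by attaching the corresponding boundary inclusions $G\cdot_K(\partial S\to S)$. ∎

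In particular, inner anodyne maps are cofibrations.

## 3. Attaching horns

Let $(H,T)$ be admissible. Let $B$ be an $H$-dendroidal set with an $H$-map to $T$, and let $A\subseteq B$ be an $H$-subobject.

A *cell* of $B$ is an isomorphism class of nondegenerate dendrices. By rigidity, the shape $S_x$ of a cell $x$ is defined up to unique isomorphism. Hence the stabiliser $H_x$ acts on $S_x$, making $x\colon S_x\to B$ equivariant. The pair $(H_x,S_x)$ is admissible, because $S_x$ maps equivariantly to $T$.

A *matching* on $(B,A)$ consists of a set of cells, called *complete*, and for each complete cell $x$ a rank $\rho(x)\in\mathbb N$ and a nonempty set $M_x$ of inner edges of $S_x$, called *marked*. These data must be $H$-invariant and satisfy two conditions.

**(M1)** The rule $(x,N)\mapsto x|_{S_x-N}$, for $x$ complete and $N\subseteq M_x$, is a bijection onto the set of cells outside $A$.

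**(M2)** If $x$ is complete and $V$ is a face of $S_x$ contained in $\Lambda^{M_x}S_x$, then $x|_V$ lies in $A$ or in the image of a complete cell of smaller rank.

**Lemma 2.** *Given a matching, $G\cdot_H(A\to B)$ lies in the saturation of the maps $G\cdot_{H_x}(\Lambda^{M_x}S_x\to S_x)$ with $x$ complete.*

*Proof.* Let $A_n$ be the union of $A$ and the images of the complete cells of rank less than $n$. Then $A_0=A$, and $\bigcup_n A_n=B$ by (M1).

By (M2), a complete cell $x$ of rank $n$ carries $\Lambda^{M_x}S_x$ into $A_n$. By induction, the cells of $A_n$ outside $A$ are therefore exactly the $x|_{S_x-N}$ with $\rho(x)<n$ and $N\subseteq M_x$. Now (M1), rigidity and the pushout criterion show that $A_n\to A_{n+1}$ is a pushout of
$$\coprod_{\rho(x)=n}(\Lambda^{M_x}S_x\to S_x).$$
This pushout is $H$-equivariant, and the orbit of $x$ contributes $H\cdot_{H_x}(\Lambda^{M_x}S_x\to S_x)$. Apply $G\cdot_H(-)$. ∎

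**Lemma 3.** *If $(H,T)$ is admissible and $D$ is a nonempty $H$-invariant set of inner edges, then $G\cdot_H(\Lambda^D T\to T)$ is inner anodyne. Consequently, $G\cdot_H(A\to B)$ is inner anodyne whenever $(B,A)$ has a matching.*

*Proof.* We use induction on $|D|$, for all admissible pairs at once. If $D$ is one orbit, there is nothing to prove. Otherwise choose an orbit $O\subsetneq D$. Declare the faces $T-C$ with $C\subseteq D\setminus O$ to be complete, with marked set $O$ and rank equal to their number of edges.

The cells outside $\Lambda^D T$ are uniquely of the form $T-C-N$ with $C\subseteq D\setminus O$ and $N\subseteq O$. This is (M1). A face of $T-C$ outside $\Lambda^D T$ has the form $T-C'-N$ with $C\subseteq C'\subseteq D\setminus O$ and $N\subseteq O$. If it lies in $\Lambda^O(T-C)$, then $C'\ne C$, so $T-C'$ has smaller rank. This is (M2).

Since $|O|<|D|$, Lemma 2 and the induction hypothesis give the first claim. The second follows from the first and Lemma 2. ∎

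## 4. The cylinder

**Proposition 4.** *Let $(H,T)$ be admissible. Then $G\cdot_H(A\to T\times E)$ is inner anodyne in each of the following cases:*

- **(a)** *$A=(\Lambda^D T\times E)\cup(T\times\partial E)$, where $D$ is an $H$-orbit of inner edges;*
- **(b)** *$A=(\partial T\times E)\cup(T\times\{0\})$, where $T\ne\eta$.*

*Proof.* In case (b), put $D=\emptyset$. Let $r$ be the root of $T$. By Lemma 3, it suffices to construct a matching.

**Cells as words.** A dendrex of $T\times E$ is a map $S\to T$ together with a labelling of the edges of $S$ by $0$ and $1$. Suppose that it lies outside $\Lambda^D T\times E$. By (T1) and (T2), $S$ is then obtained from $T$ by replacing each edge $t$ with a chain of edges. The empty chain, meaning that $t$ is contracted, is allowed only for $t\in D$.

The labels on the chain over $t$ spell a word $w_t$. We read $w_r$ towards the root and every other word away from the root. Since $T\neq\eta$, the root and the leaves of $S$ are then last letters of their words.

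The family $w=(w_t)$ determines the dendrex up to isomorphism, and every family with $w_t$ nonempty for $t\notin D$ occurs. Passing to the nondegenerate part merges equal adjacent letters within each word. So the cells outside $A$ are the families of *alternating* words, nonempty for $t\notin D$, that satisfy the condition in the first row of the table below. The other two rows define the *pivot* and the *active edges* of such a cell.

| | Case (a) | Case (b) |
|---|---|---|
| $w$ lies outside $A$ when | both letters occur in the family | the letter $1$ occurs in the family |
| pivot $c(w)$ | the first letter of $w_r$ | $0$ |
| $t$ is active when | $t\in D$ | $w_t$ contains a $1$ |

**The matching.** Call a cell $w$ outside $A$ *complete* if $w_t$ begins with $c(w)$ for every active $t$, and mark these first letters.

There is at least one marked edge, and all marked edges are inner. In (a) they lie over inner edges of $T$. In (b) each is followed by a $1$, so it is not a last letter.

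For any cell $w$ outside $A$, put
$$\rho(w)=\sum_t|w_t|+|D|\cdot|w_r|,$$
where $|w_t|$ is the length of $w_t$. All these data are $H$-invariant.

**Proof of (M1).** Define the *completion* $\widehat w$ by prefixing $c(w)$ to each active word that does not already begin with it, including any empty word.

Consider this operation and the operation of deleting marked letters from a complete cell. Both keep the words alternating, and both preserve the pivot and the active edges. Both keep the cell outside $A$. In (a), this is because the pivot survives in $w_r$ and occurrences of the other letter are untouched. In (b), it is because every altered word keeps its $1$s.

After its marked letter is deleted, an alternating word no longer begins with the pivot. Hence each cell $w$ outside $A$ arises from exactly one complete cell, namely $\widehat w$, by contracting exactly one set of marked edges.

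**Proof of (M2).** Let $x$ be complete, and let $V$ be a face in $\Lambda^{M_x}S_x$ such that $x|_V$ lies outside $A$.

The face $V$ omits some unmarked edge. Otherwise it would contain the root and all the leaves of $S_x$. It would have no further leaves, since $V$ and $S_x$ both have as many leaves as $T$. By (T2) we would then have $V=S_x-N$ with $N\subseteq M_x$, which is excluded.

Let $y$ be the nondegenerate part of $x|_V$. Its words come from those of $x$ by deleting letters, at least one of them unmarked, and then merging equal neighbours. Since $x|_V$ lies in the image of $\widehat y$, it suffices to show that $\rho(\widehat y)<\rho(x)$.

*Suppose that $c(y)=c(x)$.* Every edge active for $y$ is active for $x$. So completion lengthens $y_t$ only if the marked letter of $x_t$ was deleted. Thus $|\widehat y_t|\le|x_t|$ for all $t$, and the inequality is strict wherever an unmarked letter was deleted. Hence $\rho(\widehat y)<\rho(x)$.

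*Suppose that $c(y)\ne c(x)$.* Then we are in case (a), and a letter of $x_r$ was deleted. So $\rho(y)\le\rho(x)-1-|D|$. Completion adds at most $|D|$ letters, none of them to the root word. Hence $\rho(\widehat y)\le\rho(x)-1$. ∎

**Example.** In case (b), let $T$ be a corolla. Consider the cell whose root is labelled $0$ and whose leaves are labelled $1$. Its completion has the word $01$ on each leaf. This is the corolla labelled $0$ with an arrow $1\to0$ grafted onto every leaf. Filling the marked horn composes with all these arrows at once, which respects any action permuting the leaves.

### Consequences

For inclusions $u\colon A\to B$ and $v\colon K\to L$, write $u\mathbin\square v$ for the inclusion
$$(A\times L)\cup(B\times K)\to B\times L.$$
Let $\varepsilon_i\colon\{i\}\to E$ and $\delta\colon\partial E\to E$ be the inclusions.

Call a map *anodyne* if it lies in the saturation of the inner horn inclusions and the maps
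$$(\emptyset\to G\cdot_H\eta)\mathbin\square\varepsilon_0,\qquad (H,\eta)\text{ admissible}.\tag{1}$$
Call a map an *isofibration* if it has the right lifting property against anodyne maps.

Anodyne maps are cofibrations by Lemma 1. The maps (1) have retractions, so **$X\to *$ is an isofibration exactly when $X$ is an $\infty$-operad**.

**Corollary 5.** *If $u$ is a cofibration, then $u\mathbin\square\varepsilon_i$ is anodyne. If $u$ is anodyne, then so is $u\mathbin\square\delta$.*

*Proof.* Products preserve colimits in each variable and commute with induction, so it suffices to check the generators. By the symmetry of $E$, we may take $i=0$. The first claim is Proposition 4(b) for $T\ne\eta$, and holds by definition for $T=\eta$.

For inner horn inclusions, the second claim is Proposition 4(a). For a generator $v\mathbin\square\varepsilon_0$ of type (1), we have
$$(v\mathbin\square\varepsilon_0)\mathbin\square\delta\cong(v\mathbin\square\delta)\mathbin\square\varepsilon_0.$$
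This is anodyne by the first claim, since $v\mathbin\square\delta$ is a cofibration by Lemma 1. ∎

Exponentials will refer to the cartesian closed structure of $\mathsf{dSet}^G$. For every $\infty$-operad $X$, Corollary 5 gives the following two properties.

**Path objects.** The map $X^E\to X\times X$ is an isofibration, and both projections $X^E\to X$ are trivial fibrations. In particular, $X^E$ is an $\infty$-operad.

**Homotopy extension.** For a cofibration $A\to B$, every map $(A\times E)\cup(B\times\{i\})\to X$ extends to $B\times E$.

## 5. The model structure

No further combinatorics of trees is needed.

A *homotopy* is a map $A\times E\to X$. Let $[A,X]$ be the set of maps $A\to X$ modulo the equivalence relation $\simeq$ generated by homotopies. This relation is compatible with composition. A *homotopy equivalence* is a map that is invertible modulo $\simeq$.

Call a map *acyclic* if it has the left lifting property against all isofibrations between $\infty$-operads. The acyclic maps form a saturated class containing the anodyne maps.

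**Lemma 6.**

- **(a)** *An acyclic map $A\to B$ induces a bijection $[B,X]\to[A,X]$ for every $\infty$-operad $X$.*
- **(b)** *A trivial fibration between normal objects is a homotopy equivalence.*
- **(c)** *If an isofibration $q\colon X\to Y$ between normal $\infty$-operads is a homotopy equivalence, then it is a trivial fibration.*

*Proof.* (a) Lifting against $X\to *$ shows that every map $A\to X$ extends to $B$. Lifting against $X^E\to X\times X$ shows that a homotopy between the restrictions of two maps $B\to X$ extends to a homotopy between those maps. For a chain of homotopies, first extend the intermediate maps.

(b) Such a map $p\colon A\to B$ has a section $s$, since $B$ is normal. The inclusion $A\times\partial E\to A\times E$ is a cofibration by Lemma 1. So $(\mathrm{id},sp)$ extends to a homotopy lying over the constant homotopy of $p$.

(c) Let $s'$ be a homotopy inverse of $q$. The maps $Y\times\{i\}\to Y\times E$ are anodyne, so a chain of homotopies from $qs'$ to $\mathrm{id}_Y$ lifts to a chain starting at $s'$. It ends at a map $s$ with $qs=\mathrm{id}$ and $sq\simeq s'q\simeq\mathrm{id}$.

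Fix a cofibration $u\colon A\to B$. Call $a\colon A\to X$ *solvable* if the square $(a,b)$ has a diagonal filler for every $b\colon B\to Y$ with $bu=qa$. For any $a$, the map $sqa$ is solvable, with filler $sb$. Since $a\simeq sqa$, it remains to show that solvability is invariant under homotopy.

Let $h$ be a homotopy from $a_0$ to a solvable map $a_1$, and suppose that $b_0u=qa_0$. Extend $qh$ and $b_0$ to a homotopy $k\colon B\times E\to Y$, ending at $b_1$ say. Choose a filler $l_1$ for $(a_1,b_1)$. Since $u\mathbin\square\varepsilon_1$ is anodyne, $h$ and $l_1$ extend to a lift $l\colon B\times E\to X$ of $k$. The restriction of $l$ to $B\times\{0\}$ is a filler for $(a_0,b_0)$. Homotopies can be reversed by the symmetry of $E$, so this proves invariance. ∎

By the small object argument, choose a trivial fibration $P\to *$ with $P$ normal. Then $P$ is an $\infty$-operad. For every $A$, the object $A\times P$ is normal by Lemma 1, and $A\times P\to A$ is a trivial fibration.

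**Definition.** Let $W$ be the class of maps $A\to B$ for which
$$[B\times P,X]\to[A\times P,X]$$
is bijective for every $\infty$-operad $X$.

The class $W$ satisfies 2-out-of-3 and is closed under retracts.

**Lemma 7.**

- **(a)** *$W$ contains the trivial fibrations and the acyclic maps.*
- **(b)** *An isofibration $q\colon X\to Y$ between $\infty$-operads that lies in $W$ is a trivial fibration.*

*Proof.* (a) If $f$ is a trivial fibration, then so is its pullback $f\times P$, and Lemma 6(b) gives $f\in W$.

For acyclic maps, note that $[A\times P,X]=[A,X^P]$. By Lemma 6(a), it suffices to show that $X^P$ is an $\infty$-operad whenever $X$ is.

Let $A\to B$ be an inner horn inclusion, and let $f\colon A\times P\to X$ be a map. The projection $\pi\colon A\times P\to A$ is a homotopy equivalence by Lemmas 1 and 6(b). So $f\simeq g\pi$ for some $g\colon A\to X$. Since $g$ extends to $B$, the map $g\pi$ extends to $B\times P$. By homotopy extension along the cofibration $A\times P\to B\times P$, so does $f$.

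(b) The map $q\times P$ is an isofibration between normal $\infty$-operads. It induces a bijection on $[-,Z]$ for every $\infty$-operad $Z$, so it is a homotopy equivalence by the Yoneda lemma. By Lemma 6(c), it is a trivial fibration.

The codomain of a boundary inclusion is normal, and so admits a map to $P$. Choosing such a map turns a lifting problem against $q$ into one against $q\times P$, which can be solved. ∎

Given $f\colon A\to B$, apply the small object argument twice to obtain a functorial square
$$\begin{array}{ccc}
A&\xrightarrow{\ i\ }&A'\\
{\scriptstyle f}\downarrow&&\downarrow{\scriptstyle q_f}\\
B&\xrightarrow{\ j\ }&B'
\end{array}$$
in which $i$ and $j$ are anodyne, $B'$ is an $\infty$-operad and $q_f$ is an isofibration. Then $A'$ is an $\infty$-operad too. By Lemma 7,
$$f\in W\iff q_f\text{ is a trivial fibration}.\tag{2}$$

**Lemma 8.** *A cofibration lies in $W$ if and only if it is acyclic.*

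*Proof.* One direction is Lemma 7(a). Conversely, let $f$ be a cofibration in $W$. By (2), there is a map $d\colon B\to A'$ with $df=i$ and $q_fd=j$.

Consider a square $(a,b)$ from $f$ to an isofibration $p\colon X\to Y$ between $\infty$-operads. Extend $b$ along $j$ to $b'\colon B'\to Y$. Since $i$ is anodyne, there is a map $l\colon A'\to X$ with $li=a$ and $pl=b'q_f$. Then $ld$ is the required filler. ∎

We now use the following general result.

**Smith's theorem** [B, Theorem 1.7 and Proposition 1.15]. *Let $I$ be a set of maps and $W$ a class of maps in a locally presentable category. Suppose that:*

- *$W$ satisfies 2-out-of-3 and is closed under retracts;*
- *$W$ contains the maps with the right lifting property against $I$;*
- *the intersection of $W$ with the saturation of $I$ is closed under pushouts and transfinite compositions;*
- *$W$ is an accessible, accessibly embedded full subcategory of the arrow category.*

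*Then there is a cofibrantly generated model structure with generating cofibrations $I$ and weak equivalences $W$.*

### Proof of the Theorem

**Existence.** Let $I$ be a set of representatives of the boundary inclusions. The first three hypotheses hold by the definition of $W$, Lemma 7(a) and Lemma 8.

For the fourth, we use two standard facts. In a locally presentable category, the objects injective with respect to a set of maps form an accessible, accessibly embedded subcategory [AR, 4.7]. Such subcategories are stable under inverse image along accessible functors [AR, 2.50].

The trivial fibrations are the objects of the arrow category that are injective with respect to the squares $u\to\mathrm{id}_B$, for $u\colon A\to B$ in $I$. The functor $f\mapsto q_f$ is accessible, because the small object argument builds it from colimits and a set of representable functors. So (2) gives the fourth hypothesis. This proves existence and assertion 1.

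**Fibrant objects.** Anodyne maps are trivial cofibrations, so fibrations are isofibrations. Conversely, isofibrations between $\infty$-operads are fibrations by Lemma 8. Applying this to $X\to *$ proves assertion 2. It also shows that the fibrations between fibrant objects are exactly the isofibrations.

**Weak equivalences.** By Lemma 7(a), $W$ has the properties in assertion 3. Let $W'$ be any class with these properties, and let $f\colon A\to B$ lie in $W$. Choose inner anodyne maps $A\to X$ and $B\to Y$ to $\infty$-operads, and extend $f$ to $g\colon X\to Y$. Then $g\in W$, and it suffices to show that $g\in W'$.

Factor $g$ through its mapping path object:
$$X\xrightarrow{\ s\ }Z=X\times_Y Y^E\xrightarrow{\ p\ }Y.$$
The map $s$ is a section of the trivial fibration $Z\to X$, so it lies in both $W$ and $W'$. Hence $p\in W$.

The map $Z\to X\times Y$ is a pullback of $Y^E\to Y\times Y$, and $X\times Y\to Y$ is an isofibration. So $p$ is an isofibration between $\infty$-operads. By Lemma 7(b), it is a trivial fibration. Therefore $g=ps\in W'$, which proves assertion 3.

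**Left properness.** In any model category, the pushout of a weak equivalence between cofibrant objects along a cofibration is a weak equivalence [H, Proposition 13.1.2]. The functor $(-)\times P$ preserves pushouts, takes values in normal objects, preserves cofibrations by Lemma 1, and has a natural weak equivalence to the identity. Applying it to a pushout square reduces left properness to that case. ∎
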